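\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Zp{{\mathbb Z}_{(p)}}
\def\map{\mathrm{map}}
\def\Map{\mathrm{Map}}
\def\aut{\mathrm{aut}_1\,}
\def\SP{\mathrm{SP}}
\def\EM{\mathrm{EM}}
\def\rk{\mathrm{rk}_p}

\begin{document}

\title{Torsion and Growth in Gottlieb Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gottlieb groups of a simply connected finite complex are finite in almost all degrees. We study these finite groups, and prove an analogue for them of Serre's theorem on homotopy groups. If $X$ is a $3$-connected finite complex that is not rationally contractible, then for almost every prime $p$ there is $p$-torsion in $G_n(X)$ for infinitely many $n$. Suppose further that the rational homotopy of $X$ grows exponentially at rate $\alpha>0$, that $p\geq 2\dim X$, and that $H_*(\Omega X;\Z)$ has no $p$-torsion. Then the $p$-ranks of the Gottlieb groups grow exponentially, at rate exactly $\alpha/p$. The non-vanishing and the lower bounds on growth pass to every component of a function space $\map(A,X)$.
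\end{abstract}

\maketitle

\section{Introduction: Description of Results}

For a based space $X$, write $\aut X$ for the space of unbased self-maps homotopic to the identity, and $\omega\colon \aut X\to X$ for evaluation at the basepoint. The \emph{Gottlieb group} $G_n(X)$ is the image of $\omega_\#$ in $\pi_n(X)$ \cite{Go}. Its elements are the obstructions to sections of fibrations $X\to E\to S^{n+1}$.

The general theorems about the higher Gottlieb groups say that they are small. F\'elix and Halperin \cite{FH} proved that, for a simply connected finite complex $X$, the group $G_n(X)$ is finite for almost all $n$. Lupton and Smith \cite{LS} decomposed the Gottlieb groups of the null component $\map(A,X;0)$ of a function space, and deduced the same finiteness there. For many spaces, such as a wedge of two spheres, $\omega$ is even rationally null \cite{FL}.

These results do not say whether the finite groups in question are zero. There are integral calculations for spheres, projective spaces and Moore spaces \cite{GM}, and for wedges of suspensions \cite{AkM}. But we know of no general existence theorem comparable to that of Serre and McGibbon--Neisendorfer \cite{MN}, which finds $p$-torsion in infinitely many \emph{homotopy} groups of a finite complex. Our first result is such a theorem.

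We write $\rho_k=\rho_k(X)$ for the rank of $\pi_k(X)$. Recall that $X$ is \emph{rationally hyperbolic} if infinitely many $\rho_k$ are non-zero. In that case
$$\alpha(X)=\limsup_{k}\tfrac1k\log\rho_k$$
is positive and finite \cite{FHT09}.

\begin{introtheorem}\label{thm:serre}
Let $X$ be a $3$-connected finite complex with $\widetilde H_*(X;\Q)\neq0$. For all but finitely many primes $p$, the group $G_n(X)$ has an element of order $p$ for infinitely many $n$. If $X$ is rationally hyperbolic, there is a $c>0$ such that $G_n(X)$ needs at least $e^{c\sqrt n}$ generators for infinitely many $n$.
\end{introtheorem}

In the absence of torsion in loop space homology, we determine the growth rate at each large prime. For a finitely generated module $M$ over $\Z$ or $\Zp$, put $\rk M=\dim(M\otimes\F_p)$.

\begin{introtheorem}\label{thm:growth}
Let $X$ be a $3$-connected, rationally hyperbolic, finite complex. Let $p\geq2\dim X$ be a prime such that $H_*(\Omega X;\Z)$ has no $p$-torsion. Then
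$$\lim_{n\to\infty}\ \frac1n\,\log\sum_{i\leq n}\rk G_i(X)\ =\ \frac{\alpha(X)}{p}.$$
\end{introtheorem}

So the Gottlieb groups, although almost all finite, are exponentially large, and at a single prime they determine the growth rate of the rational homotopy of $X$. The lower bounds carry over to function spaces, with no restriction on the component.

\begin{introcorollary}[Corollary \ref{cor:function}]
Let $X$ be as in Theorem \ref{thm:serre}, and let $f\colon A\to X$ be any map from a connected finite complex. Then $G_n(\map(A,X;f))\neq0$ for infinitely many $n$. Under the hypotheses of Theorem \ref{thm:growth}, the $p$-ranks of these groups grow exponentially, at rate at least $\alpha(X)/p$.
\end{introcorollary}

All the lower bounds come from the next result. It converts rational homotopy in degree $k$ into Gottlieb torsion in degree roughly $pk$.

\begin{introtheorem}\label{thm:main}
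Let $X$ be a $3$-connected finite complex, $p\geq2\dim X$ a prime, and $k\geq4$ an integer with $k\not\equiv1 \pmod{2p}$. Suppose either that $k\leq2p-1$, or that $H_*(\Omega X;\Z)$ has no $p$-torsion. Then $G_n(X)$ contains $(\Z/p)^{\rho_k}$ for infinitely many $n$, including some $n\leq(k+2p)p$. If $k$ is even, it suffices that $X$ be $2$-connected.
\end{introtheorem}

The elements have the form $x\circ\gamma$, where $x\colon S^{k-1}\to\Omega X$ has infinite order and $\gamma$ is a stably trivial class in the homotopy of $S^{k-1}$. A connectivity estimate in the Goodwillie tower shows that $x\circ\gamma$ is a Gottlieb element, whatever $x$ may be. To see that it is non-zero, we construct retractions of $\Omega X$ onto spheres and loop spaces of spheres.

The classes $\gamma$ belong to the unstable families related to the image of $J$, studied by Harper--Miller, Gray and Thompson \cite{HM,Gr,Th}. We rederive them because we need to know which cells carry them. The retractions are in the spirit of the large-prime methods of Dwyer and Anick \cite{Dw,An89}, and of the loop space decompositions in \cite{MW,An92}. Exponential growth of torsion in the full homotopy groups has been established for various classes of spaces in \cite{HW,Boy}; those papers do not concern Gottlieb groups. Our upper bound uses the estimate of Burklund and Senger \cite{Bu} for the homotopy groups of spheres.

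Section \ref{sec:criterion} gives the criterion for a composite to be a Gottlieb element. Section \ref{sec:spheres} supplies classes that satisfy it, and Section \ref{sec:retracts} constructs the retractions. The three theorems are proved in Section \ref{sec:growth}. Section \ref{sec:remarks} treats function spaces and examples, and records what we leave open.

\section{Gottlieb Elements from the Goodwillie Tower}\label{sec:criterion}

We first fix conventions. Spaces have the homotopy type of CW complexes, and limits, colimits and mapping spaces are taken in the homotopy-invariant sense. A map is $c$-connected if its fibres are $(c-1)$-connected.

Let $P_j$ denote the Goodwillie tower of the identity functor of based spaces. We use the following facts \cite{G2,G3}. We have $P_1Z=QZ$, and the fibre of $P_jZ\to P_{j-1}Z$ is $\Omega^\infty D_jZ$, where $D_jZ=(\partial_j\wedge Z^{\wedge j})_{h\Sigma_j}$ for a finite spectrum $\partial_j$. For $Z$ $c$-connected, $c\geq1$,
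\begin{equation}\label{eq:conn}
Z\to P_{j-1}Z\quad\text{is $(jc+1)$-connected.}
\end{equation}
Every natural transformation from the identity to a $j$-excisive functor factors through $P_j$. In particular, suspension induces a map of towers $P_jZ\to\Omega P_j\Sigma Z$.

Let $X$ be a connected complex of dimension $N$, with basepoint $x_0$. We regard fibrations over $X$ with a section as local systems of based spaces, and apply functors to them fibrewise. For such a system $\mathcal Z$, let $\Gamma(\mathcal Z)$ be the space of sections that agree with the given one at $x_0$. By obstruction theory, a fibrewise $c$-connected map induces a $(c-N)$-connected map on $\Gamma$.

One system will be used throughout. Let $\mathcal E$ correspond to the folding map $X\vee X\to X$, with the first inclusion as section. Its fibre is $\Sigma\Omega X$. Restriction to the second wedge summand gives
\begin{equation}\label{eq:corep}
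\Map(\mathcal E,\mathcal Z)\simeq\Gamma(\mathcal Z).
\end{equation}

\begin{proposition}\label{prop:central}
Let $X$ be an $(r-1)$-connected finite complex of dimension $N$, with $r\geq2$, and let $f\colon X\to Y$ be a based map. Let $T$ be an $(m-1)$-connected based space. Suppose that $a\colon A\to T$ is a map from a CW complex which becomes null in $P_{j-1}T$, and that
$$\dim A\leq j(m+r-1)-N .$$
Then $u\circ a$ is null for every based map $u\colon T\to\map_*(X,Y;f)$.
\end{proposition}

\begin{proof}
The system $T\wedge\mathcal E$ has total space $T_+\wedge X$, with section the inclusion of $X$ at the basepoint of $T$. There is a natural map
$$\eta_T\colon T\to\Map(\mathcal E,T\wedge\mathcal E)=\Gamma(T\wedge\mathcal E),$$
sending $t$ to the section $x\mapsto t\wedge x$. The adjoint of $u$ is a map $T_+\wedge X\to Y$ that extends $f$. Composition with it gives a based map $\Gamma(T\wedge\mathcal E)\to\map_*(X,Y)$, which carries $\eta_T$ to $u$. So it is enough to show that $\eta_T\circ a$ is null.

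Smashing with a fixed space preserves strongly cocartesian cubes, and $\Gamma$ preserves limits. Hence the functor $T\mapsto\Gamma(P_{j-1}(T\wedge\mathcal E))$ is $(j-1)$-excisive, and the composite
$$T\xrightarrow{\ \eta_T\ }\Gamma(T\wedge\mathcal E)\longrightarrow\Gamma(P_{j-1}(T\wedge\mathcal E))$$
factors through $P_{j-1}T$. Therefore $\eta_T\circ a$ lifts to the fibre of the second map. Since $T\wedge\Sigma\Omega X$ is $(m+r-1)$-connected, \eqref{eq:conn} shows that this fibre is $(j(m+r-1)-N)$-connected. The lift is thus null.
\end{proof}

From now on, $p\geq5$ is a prime. Homotopy groups, homology groups, spheres and spectra are localized at $p$, and $\Omega X$ stands for $\Omega X_{(p)}$. We view $G_{i+1}(X)_{(p)}$ as a subgroup of $\pi_i(\Omega X)$.

\begin{corollary}\label{cor:central}
Let $X$ be as in Proposition \ref{prop:central}. Suppose that $a\colon A\to S^m$ is null in $P_{p-1}S^m$ and that $\dim A\leq p(m+r-1)-N$. Then $x\circ a\circ\xi\in G_{i+1}(X)_{(p)}$ for all $x\in\pi_m(\Omega X)$ and $\xi\in\pi_i(A)$.
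\end{corollary}

\begin{proof}
Let $f\colon X\to X_{(p)}$ be the localization. It induces localization on the homotopy groups of the function spaces \cite[Ch.~II]{HMR}. So $G_{i+1}(X)_{(p)}$ is the kernel of the homomorphism induced by the connecting map $\delta\colon\Omega X\to\map_*(X,X_{(p)};f)$ of the evaluation fibration. Apply the proposition to $u=\delta\circ x$.
\end{proof}

\section{Unstable Classes Carried by Low Cells}\label{sec:spheres}

Put $q=2p-2$, let $\nu$ be the $p$-adic valuation, and let $\ell$ be a primitive root modulo $p^2$. We begin with an eigenvalue argument, which is needed again in the next section.

\begin{lemma}\label{lem:weights}
Let $Z$ be a $c$-connected $p$-local suspension, with $c\geq2$, and let $\varphi\colon Z\to Z$ have degree $\ell$ on the suspension coordinate. Let $F'$ and $F$ be the fibres of $Z\to QZ$ and $Z\to\SP^\infty Z$. Then $\varphi_\#-\ell$ is an automorphism of $\pi_iF'$ for $i\leq pc$, and of $\pi_iF$ for $i\leq c+2p-4$. Consequently:
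\begin{enumerate}
\item $\pi_iZ\to\pi_i^sZ$ is a split surjection for $i\leq pc$;
\item $\pi_iZ\to H_iZ$ is surjective for $i\leq c+2p-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:conn}, for $i\leq pc$ we may replace $F'$ by the fibre of $P_{p-1}Z\to P_1Z$. This has a finite tower with layers $\Omega^\infty D_jZ$, $2\leq j\leq p-1$. For these $j$, the groups $\pi_*D_jZ$ are the $\Sigma_j$-coinvariants of $\pi_*(\partial_j\wedge Z^{\wedge j})$, so $\varphi$ acts on them by $\ell^j$. As $\ell^j-\ell$ is a unit, the five lemma gives the claim for $F'$.

The first positive stable stem at $p$ is $2p-3$. Hence the fibre of $QZ\to\SP^\infty Z$ is $(c+2p-3)$-connected, and $\pi_iF'\cong\pi_iF$ for $i\leq c+2p-4$. This gives the claim for $F$.

On $\pi^s_*Z$ and $H_*Z$, the map $\varphi$ acts by $\ell$. So the connecting homomorphisms of the two fibrations vanish in the stated ranges. In (1), the kernel of $\varphi_\#-\ell$ on $\pi_iZ$ maps isomorphically to $\pi_i^sZ$.
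\end{proof}

We recall the Goodwillie tower of an odd sphere \cite{AM,AD}. The layer $D_jS^{2n-1}$ is contractible unless $j$ is a power of $p$. Let $B_1=\Sigma^\infty B\Sigma_p$, with its cells in dimensions $iq-1$ and $iq$ for $i\geq1$. Let $B_n$ be the quotient consisting of the cells with $i\geq n$. Then
$$D_pS^{2n-1}\simeq\Sigma^{2n-2}B_n,$$
and double suspension induces the collapse map $B_n\to B_{n+1}$.

Each pair of cells forms a mod $p$ Moore spectrum. The complex $K$-homology of $B_n$ vanishes in even degrees, and $K_{-1}(B_n)\cong\Z/p^\infty$ with trivial action of the Adams operation $\psi^\ell$. The kernel of $K_{-1}(B_1)\to K_{-1}(B_n)$ has order $p^{n-1}$. On $K_{sq-1}$, the operation $\psi^\ell$ is multiplication by $\ell^{s(p-1)}$, and $\nu(\ell^{s(p-1)}-1)=\nu(s)+1$.

\begin{lemma}\label{lem:detect}
Suppose that $\nu(s)\leq n-2$, and that $\xi\in\pi_{sq-1}B_n$ has non-zero Hurewicz image in $K_{sq-1}(B_n)$. Then $\xi$ has non-zero image in $\pi_*P_pS^{2n-1}$.
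\end{lemma}

\begin{proof}
Otherwise $\xi$ is in the image of the connecting homomorphism from the group $\pi_*P_{p-1}S^{2n-1}=\pi_*QS^{2n-1}$. Iterated suspension maps the tower of $S^1$ to the looped tower of $S^{2n-1}$, and is an equivalence on $P_1$. Hence $\xi$ comes from $\pi_{sq-1}B_1$. A spherical class in $K_{sq-1}(B_1)$ is fixed by $\psi^\ell$, so it lies in the subgroup of order $p^{\nu(s)+1}$. This subgroup maps to zero in $K_{sq-1}(B_n)$, a contradiction.
\end{proof}

Put $S(m)=S^m$ for $m$ odd and $S(m)=\Omega S^{m+1}$ for $m$ even. In either case $S^m\subseteq S(m)$ is the bottom cell, and $\pi_iS(m)$ is finite for $i>m$.

\begin{proposition}\label{prop:classes}
Let $m\geq3$, and if $m$ is even assume that $p\nmid m$. There are a finite complex $A$ and a map $a\colon A\to S^m$ with the following properties.
\begin{enumerate}
\item The map $a$ is null in $P_{p-1}S^m$.
\item We have $\dim A\leq(m+1)p$ for $m$ odd, and $\dim A\leq(m+2)p$ for $m$ even.
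\item The composite $\pi_iA\to\pi_iS^m\to\pi_iS(m)$ is non-zero for infinitely many $i>m$, including some $i<(m+2p)p$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $m=2n-1$, put $n'=n$ and let $B\subset B_n$ consist of the two lowest cells. If $m=2n$, put $n'=n+1$ and let $B\subset B_n$ consist of the four lowest cells. In both cases $n\geq2$, and $B$ collapses onto the bottom Moore spectrum $\overline B$ of $B_{n'}$. The $K$-homology of $\overline B$ injects into that of $B_{n'}$. Call a class $\xi\in\pi_{sq-1}B$ \emph{good} if $\nu(s)\leq n'-2$ and its Hurewicz image in $K_*(\overline B)$ is non-zero.

\emph{Step 1: there is a good class with $s\leq n+p-1$.} For $m$ odd, take $s=n$ and the bottom cell. Here $\nu(n)\leq n-2$ because $n<p^{n-1}$.

For $m$ even, let $s$ be the least multiple of $p$ greater than $n$. Then $1\leq s-n\leq p-1$, and $\nu(s)\leq n-1$ because $s<p^n$. Let $\bar\xi\in\pi_{sq-1}\overline B$ be the bottom cell multiplied by the $(s-n-1)$st power of the Adams self-map. It is non-zero in $K$-homology. The obstruction to lifting $\bar\xi$ to $B$ lies in the stable group $\pi_{(s-n)q-1}(S^0/p)$. This is below the stem $pq-2$ of $\beta_1$, so the group is $\Z/p$, generated by $\alpha_{s-n}$ on the bottom cell, and it injects into $K(1)$-local homotopy \cite{Ra}.

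It therefore suffices to lift $\bar\xi$ after $K(1)$-localization. The $K(1)$-local homotopy groups of $B$ and $\overline B$ in degree $sq-1$ are the subgroups fixed by $\psi^\ell$ in $K_{sq-1}(B)=\Z/p^2$ and $K_{sq-1}(\overline B)=\Z/p$ \cite{Bou}. Since $p\mid s$, the action on both is trivial. The first group maps onto the second, so the lift exists.

\emph{Step 2: the map $a$.} The cells of $\Sigma^{2n-2}B$ lie between dimensions $2np-3$ and $2np+2p-4$. By the Freudenthal theorem, it is the suspension spectrum of a finite complex $A_0$ which is itself a suspension. The inclusion $B\subset B_n$ gives a map
$$A_0\to\Omega^\infty D_pS^{2n-1}\to P_pS^{2n-1}\simeq P_{p^2-1}S^{2n-1}.$$
By \eqref{eq:conn}, this lifts to $a_0\colon A_0\to S^{2n-1}$, since $\dim A_0\leq p^2(2n-2)$. By construction, $a_0$ is null in $P_{p-1}S^{2n-1}$. Put $a=a_0$ for $m$ odd and $a=\Sigma a_0$ for $m$ even. Then (1) holds, using the suspension map of towers in the second case. The dimension of $A$ is $2np-2$ or $2np+2p-3$, which gives (2).

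\emph{Step 3: non-vanishing.} Suppose that $\xi'\in\pi_jA_0$ stabilizes to a good class $\xi$, so that $j=2n-3+sq$. The image of $a_0\xi'$ (for $m$ odd) or of its double suspension (for $m$ even) in $\pi_*P_pS^{2n'-1}$ is the image of $\xi$ under $B\to B_{n'}$. It is non-zero by Lemma \ref{lem:detect}. Thus $\xi'$, respectively $\Sigma\xi'$, has non-zero image in $\pi_*S(m)$.

For the class of Step 1 we have
$$j\leq2np+2(p-1)^2-3\leq p(2np-4).$$
By Lemma \ref{lem:weights}(1), such a $\xi'$ exists. As $p^2$ annihilates $\pi_*B$ and the surjection is split, we may take $p^2\xi'=0$. The resulting degree $i$, which is $j$ or $j+1$, is less than $(m+2p)p$.

Finally, extend $\xi'$ over the Moore space $S^j\cup_{p^2}e^{j+1}$. This space has an unstable Adams map of degree $pq$, which is an isomorphism in $K$-homology \cite{Da}. Precompose with its $t$th iterate and restrict to the bottom cell. This replaces $s$ by $s+tp$ and keeps the Hurewicz image in $K_*(\overline B)$ non-zero. If $p^{\nu(s)}\mid t$, then $\nu(s+tp)=\nu(s)$, so the new class is again good. This proves (3).
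\end{proof}

\section{Spheres as Retracts of Loop Spaces}\label{sec:retracts}

In this section, $X$ is a $2$-connected finite complex of dimension $N\geq3$, and $p\geq2N$. Let $C(Z)$ denote the reduced chains of $Z$, as an object of the derived $\infty$-category of $\Zp$-modules. Let $\EM$ be the right adjoint of $C$. For $Z$ simply connected and $p$-local, the unit $Z\to\EM\,C(Z)$ is the Dold--Thom map $Z\to\SP^\infty Z$.

We first show that local systems of chain complexes over $X$ are realized by wedges of Moore spaces. The fibre is infinite-dimensional, but if it is filtered by connectivity, then only the first $N$ or so stems are involved at each level.

\begin{proposition}\label{prop:realize}
Let $\mathcal C$ be a local system of chain complexes of $\Zp$-modules over $X$, whose fibre has homology $H_e$ in degree $e$, with $H_e=0$ for $e<3$. Then there is a local system $\mathcal W$ of based spaces with $C(\mathcal W)\simeq\mathcal C$, whose fibre is the wedge of Moore spaces $W=\bigvee_eM(H_e,e)$.
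\end{proposition}

\begin{proof}
We work with objects equipped with an endomorphism $\varphi$. The mapping space $\Map^\varphi(M,Z)$ between two of them is the homotopy equalizer of the self-maps $g\mapsto\varphi g$ and $g\mapsto g\varphi$ of the based mapping space.

Write $M_e=M(H_e,e)$ as $\Sigma M'_e$, where $M'_e$ is a suspension of dimension at most $e$. Let $\varphi$ have degree $\ell$ on the suspension coordinate of $M'_e$. Put $W_d=\bigvee_{e\geq d}M_e$. This gives a tower $W_\bullet=(\cdots\to W_4\to W_3=W)$ of spaces with endomorphism. We claim that the map of endomorphism spaces of towers
\begin{equation}\label{eq:end}
\mathrm{End}(W_\bullet)\to\mathrm{End}(CW_\bullet)
\end{equation}
is $N$-connected.

The tower $W_\bullet$ is the coproduct over $e$ of the towers with $M_e$ in levels $d\leq e$ and a point in the other levels. A map out of the $e$th of these is the same as a map from $M_e$ to level $e$ of the target. The same description holds for $CW_\bullet$. So \eqref{eq:end} is the product over $e$ of the maps
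$$\Map^\varphi(M_e,W_e)\to\Map^\varphi(M_e,\EM\,CW_e).$$
Each is obtained by looping the corresponding map for $M'_e$. It is therefore enough to show that $\Map^\varphi(M'_e,F)$ is $N$-connected, where $F$ is the fibre of $W_e\to\EM\,CW_e$.

Let $t=e+2p-5$. By Lemma \ref{lem:weights}, $\varphi_\#-\ell$ is invertible on $\pi_iF$ for $i\leq t$. For such $i$, the space $\Map^\varphi(M'_e,K(\pi_iF,i))$ is the fibre of an infinite loop map that induces $\varphi_\#-\ell$ on the groups $\widetilde H^*(M'_e;\pi_iF)$. It is thus contractible. Going up the Postnikov tower, we may replace $F$ by its $t$-connected cover. The based mapping space is then $(t-e)$-connected, so the equalizer is $(2p-6)$-connected. Since $2p-6\geq N$, the claim follows.

Now form the local system of towers $(\tau_{\geq d}\,\mathcal C)_{d\geq3}$, with multiplication by $\ell$ as endomorphism. A complex over $\Zp$ is equivalent to its homology, so the fibre of this system is equivalent to $CW_\bullet$. The system is classified by a map $X\to B\mathrm{aut}(CW_\bullet)$. By the claim, $B\mathrm{aut}(W_\bullet)\to B\mathrm{aut}(CW_\bullet)$ is $(N+1)$-connected, so the classifying map lifts. Take level $3$ of the lift and forget $\varphi$.
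\end{proof}

\begin{proposition}\label{prop:functional}
For $m\geq2$, every homomorphism $\lambda\colon H_m(\Omega X)\to\Zp$ is induced by a map $\Omega X\to S(m)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:realize} to $C(\mathcal E)$. We obtain $\mathcal W$, and a map of local systems
$$\mathcal E\to\EM\,C(\mathcal E)\simeq\EM\,C(\mathcal W)\simeq\SP^\infty\mathcal W .$$
The inclusion $\SP^NW\to\SP^\infty W$ is at least $N$-connected (see \cite[Ths.~1.2, 1.3]{KK}). By \eqref{eq:corep}, our map therefore lifts to $\SP^N\mathcal W$. On fibres, the lift is a map $\Sigma\Omega X\to\SP^NW$.

As $W$ is a wedge of Moore spaces, some map $W\to S^{m+1}$ induces $\lambda$ on $H_{m+1}(W)=H_m(\Omega X)$. The composite
$$\Sigma\Omega X\to\SP^NW\to\SP^NS^{m+1}$$
induces $\lambda$ on $H_{m+1}$, as one sees by following it into $\SP^\infty S^{m+1}$. Its adjoint maps $\Omega X$ to $\Omega\,\SP^NS^{m+1}$. It remains to retract this space onto $S(m)$.

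Since $N<p$, the homology of $\SP^NS^{m+1}$ is the $\Sigma_N$-coinvariants of that of $(S^{m+1})^N$. For $m$ even, this shows that $\SP^NS^{m+1}\simeq S^{m+1}$, and we are done. For $m=2n-1$, it shows that the quotient map $J_NS^{2n}\to\SP^NS^{2n}$ from the James construction is an equivalence. As $N\leq p-2$, we have the classical splitting
$$\Omega J_NS^{2n}\simeq S^{2n-1}\times\Omega S^{2n(N+1)-1}$$
(cf.~\cite{To}), in which the second factor is mapped in by the looped attaching map of the next cell. Project to the first factor.
\end{proof}

Let $R$ be the quotient of the Pontryagin algebra $H_*(\Omega X)$ by its torsion. Let $\Lambda\subseteq R$ be the Hurewicz image of $\pi_*(\Omega X)$. It is closed under graded commutators, by Samelson's formula, and $\Lambda_m$ is free of rank $\rho_{m+1}$, by the Milnor--Moore theorem. Choose an ordered homogeneous basis of $\Lambda$, represented by maps $x_i\colon S^{m_i}\to\Omega X$. Extend these to maps $\iota_i\colon S(m_i)\to\Omega X$, using the loop extension when $m_i$ is even.

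\begin{proposition}\label{prop:retract}
\begin{enumerate}
\item Suppose that $m\leq2p-2$, or that $H_*(\Omega X)$ is torsion-free. Then the product $S(m)^{\rho_{m+1}}\to\Omega X$ of the maps $\iota_i$ with $m_i=m$ has a left homotopy inverse.
\item If $H_*(\Omega X)$ is torsion-free, then it is generated by $\Lambda$, and the ordered product of all the $\iota_i$ is an equivalence from the weak product $\prod_iS(m_i)$ to $\Omega X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the Hurewicz map of $\Sigma\Omega X$ is onto through degree $m+1$. For $m\leq2p-2$, this is Lemma \ref{lem:weights}(2). In the torsion-free case, apply Proposition \ref{prop:functional} to a basis of functionals on $\widetilde H_{\leq m}(\Omega X)$. Take adjoints, and add them using the suspension coordinate. The result is a map from $\Sigma\Omega X$ to a wedge of spheres of dimension at most $m+1$, which is a homology isomorphism through degree $m+1$. This map is $(m+2)$-connected, and surjectivity follows.

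Next let $z\in R$ have positive degree at most $m$. Choose a sphere in $\Sigma\Omega X$ whose homology class is the suspension of $z$. Modulo torsion, $H_*(\Omega\Sigma\Omega X)$ is the tensor algebra on $\widetilde R$. The adjoint of our sphere has Hurewicz image $z$ plus tensors of length at least two. The looped evaluation map $\Omega\Sigma\Omega X\to\Omega X$ multiplies out tensors. So $z$ is congruent to an element of $\Lambda$ modulo decomposables, and $\Lambda$ generates $R$ through degree $m$.

Because $\Lambda$ is closed under commutators and $2$ is invertible, $R$ is spanned in this range by the ordered monomials in the $x_i$ in which no odd element is repeated. These monomials are linearly independent, by the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems over $\Q$. So they form a basis. In the torsion-free case this holds in all degrees, and it says that $\prod_iS(m_i)\to\Omega X$ is a homology isomorphism. This proves (2).

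In either case, the $x_i$ of degree $m$ are part of a basis of $R_m$. Proposition \ref{prop:functional}, applied to the dual functionals, gives a map $\Omega X\to S(m)^{\rho_{m+1}}$. The resulting self-map of $S(m)^{\rho_{m+1}}$ is the identity on $H^m$. The cohomology of this space is torsion-free and is rationally generated in degree $m$. Hence the self-map is the identity on all cohomology, and is an equivalence.
\end{proof}

Part (2) is a decomposition of the kind found in \cite{MW} for rationally elliptic complexes and in \cite{An92} for two-cones. We use it only for the upper bound in Theorem \ref{thm:growth}.

\section{The Growth of Gottlieb Groups}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\rho_k>0$. Put $m=k-1$ and $N=\dim X$. The congruence condition on $k$ lets us take $a\colon A\to S^m$ from Proposition \ref{prop:classes}. For $m$ odd and $X$ $2$-connected, we have
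$$\dim A\leq(m+1)p\leq(m+2)p-N.$$
For $m$ even and $X$ $3$-connected, we have
$$\dim A\leq(m+2)p\leq(m+3)p-N.$$
In both cases Corollary \ref{cor:central} applies.

Let $\xi\in\pi_jA$, with $j>m$, have non-zero image $\gamma\in\pi_jS(m)$. For each $x_i$ of degree $m$, the element $\iota_i\circ\gamma=x_i\circ a\circ\xi$ lies in $G_{j+1}(X)_{(p)}$. By Proposition \ref{prop:retract}(1), these elements generate a direct sum of $\rho_k$ copies of the non-trivial finite $p$-group $\langle\gamma\rangle$. By Proposition \ref{prop:classes}(3), this happens for infinitely many $j$, including one with $j+1\leq(k+2p)p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:serre}]
Some $k\geq4$ has $\rho_k>0$. Theorem \ref{thm:main} applies to this $k$ at every prime $p\geq\max(k,2\dim X)$, which gives the first assertion.

If $X$ is rationally hyperbolic, there are infinitely many $k\geq2\dim X$ with $\rho_k\geq e^{\alpha(X)k/2}$. For each, choose a prime $p$ with $k\leq p\leq2k$. Then $G_n(X)$ contains $(\Z/p)^{\rho_k}$ for some $n\leq10k^2$. Each $G_n(X)$ is finitely generated, so infinitely many different $n$ occur. Take $c=\alpha(X)/(2\sqrt{10})$.
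\end{proof}

For Theorem \ref{thm:growth} we need three known estimates. Here $X$ is a simply connected finite complex of dimension $N$.

\begin{enumerate}
\item[(a)] If $X$ is rationally hyperbolic, then $\sum_{i=k+2}^{k+N}\rho_i=e^{(\alpha(X)+o(1))k}$ \cite{FHT09}.

\item[(b)] The function $\sigma(n)=\max\{\rk\pi_j(S^t): j\leq n,\ t\geq3\}$ is $e^{o(n)}$. Indeed, Burklund and Senger \cite[App.~A]{Bu} prove that
$$\log\rk\pi_n(Y)\leq\log\sum_{i<n}\dim H_i(\Omega Y;\F_p)+O(\log^3n)$$
for every simply connected $Y$ of finite type. Apply this to the weak product $Y=\prod_{t\geq3}S^t$, whose loop space homology grows no faster than the partition function. In particular, the stable stems satisfy $\rk\pi_n^s\leq\sigma(2n+2)=e^{o(n)}$.

\item[(c)] The dimension $z_j$ of the space of central primitive elements in $H_j(\Omega X;\F_p)$ grows at most polynomially in $j$. Indeed, $H_*(\Omega X;\F_p)$ has finite depth \cite{FHLT}, and therefore so does each normal sub-Hopf algebra \cite{FHT89}. The central primitives generate a commutative normal sub-Hopf algebra. A nilpotent Hopf algebra of finite depth has polynomial growth \cite{FHT91}.
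\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Write $\alpha=\alpha(X)$ and $N=\dim X$.

\emph{Lower bound.} Given a large $n$, choose $N-1$ consecutive integers in the interval $[n/p-6p,\ n/p-2p]$, none congruent to $1$ modulo $2p$. By (a), one of them, $k$, has $\rho_k\geq e^{(\alpha/p+o(1))n}$. By Theorem \ref{thm:main}, $\rk G_i(X)\geq\rho_k$ for some $i\leq(k+2p)p\leq n$.

\emph{Upper bound.} Let $T_0$ and $T_1$ be the kernel and image of the stabilization map
$$G_{n+1}(X)_{(p)}\subseteq\pi_n(\Omega X)\to\pi_n^s(\Omega X).$$
The function $\rk$ is subadditive in extensions and does not increase on passing to submodules. It is enough to show that $\rk T_0\leq e^{(\alpha/p+o(1))n}$ and $\rk T_1\leq e^{o(n)}$.

By Proposition \ref{prop:retract}(2), we have $\pi_n(\Omega X)=\bigoplus_i\pi_nS(m_i)$, and the projections are induced by maps of spaces. The stabilization of $\pi_j(S^{2t-1})$ is injective for $j<2tp-3$ \cite{To}. Hence $\pi_nS(m)\to\pi^s_nS(m)$ is injective for $n\leq mp$; for $m$ even, compose with the map induced by $\Sigma\Omega S^{m+1}\to S^{m+1}$. So $T_0$ lies in the sum of the terms with $m_i<n/p$. By (b),
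$$\rk T_0\leq\sigma(n+1)\sum_{k\leq n/p+1}\rho_k\leq e^{(\alpha/p+o(1))n}.$$

The same decomposition shows that $\Omega X$ is stably a wedge of spheres. So the skeletal filtration of $\pi_n^s(\Omega X_+)$ has quotients $R_j\otimes\pi^s_{n-j}$, and the associated graded of the Pontryagin ring is $R\otimes\pi_*^s$. Let $z\in R_j\otimes\pi^s_{n-j}$ be the leading term of a non-zero element of $T_1$.

That element is represented by a map of spaces $S^n\to\Omega X$. By naturality with respect to the diagonal, $z$ is therefore primitive. Moreover, a Gottlieb element has zero Samelson product with every homotopy class \cite{Go}. Its stabilization thus commutes, in the graded sense, with the stabilization of every element of $\pi_*(\Omega X)$. Passing to leading terms, we see that $z$ commutes with $\Lambda$. As $\Lambda$ generates $R$, the class $z$ commutes with all of $R$.

For a $\Zp$-module $M$, let $Z_j(M)\subseteq R_j\otimes M$ consist of the primitive elements that commute with $R$. Since $R$ is free, this functor is left exact. If $M$ is finite, the $p$-torsion subgroup of $Z_j(M)$ is $Z_j(\F_p)\otimes M[p]$, so $\rk Z_j(M)=z_j\,\rk M$. Also $Z_j(\Zp)$ is a summand of $R_j$ whose reduction lies in $Z_j(\F_p)$, so its rank is at most $z_j$. Therefore
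$$\rk T_1\leq\sum_{j\leq n}z_j\,\rk\pi^s_{n-j},$$
which is at most $e^{o(n)}$ by (b) and (c).
\end{proof}

\section{Consequences and Concluding Remarks}\label{sec:remarks}

We now return to function spaces.

\begin{corollary}\label{cor:function}
Let $f\colon A\to X$ be a based map from a connected finite complex to a simply connected finite complex. Then $\rk G_n(\map(A,X;f))\geq\rk G_n(X)$ for $n\geq2$. In particular, these groups are non-zero for infinitely many $n$ if $X$ is as in Theorem \ref{thm:serre}. If $X$ and $p$ are as in Theorem \ref{thm:growth}, then
$$\liminf_{n\to\infty}\ \frac1n\,\log\sum_{2\leq i\leq n}\rk G_i(\map(A,X;f))\ \geq\ \frac{\alpha(X)}p .$$
If in addition $f$ is null and $\Sigma A$ is a wedge of spheres, the limit exists and equals $\alpha(X)/p$.
\end{corollary}

\begin{proof}
The monoid $\aut X$ acts on $\map(A,X;f)$ by composition. So its orbit map through $f$ takes $\pi_n(\aut X)$ into $G_n(\map(A,X;f))$. Following the orbit map by evaluation at the basepoint of $A$ gives $\omega$. Hence $G_n(X)$ is a subquotient of the finitely generated group $G_n(\map(A,X;f))$, which gives the inequalities.

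For the last assertion, suppose that $\Sigma A\simeq\bigvee_rS^{i_r+1}$. Lupton and Smith \cite[\S2]{LS} show that
$$G_n(\map(A,X;0))\cong G_n(X)\oplus\bigoplus_rG_{n+i_r}(X).$$
Now apply Theorem \ref{thm:growth}.
\end{proof}

The last case includes all the iterated free loop spaces of $X$. Thus the finite groups that occur in \cite{LS} can be exponentially large.

\begin{example}
Let $X$ be the connected sum of $g\geq2$ copies of $S^d\times S^d$, with $d\geq4$. Its loop space homology is torsion-free, with Poincar\'e series $(1-2gt^{d-1}+t^{2d-2})^{-1}$. For every prime $p\geq4d$, the $p$-ranks of the Gottlieb groups of $X$, and of its free loop space, grow exponentially at rate
$$\frac{\log\big(g+\sqrt{g^2-1}\,\big)}{(d-1)\,p}.$$
Likewise, for $4\leq a\leq b$ and $p\geq2b$, the rate for $S^a\vee S^b$ is $-(\log t_0)/p$, where $t_0$ is the positive root of $t^{a-1}+t^{b-1}=1$.
\end{example}

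\begin{remark}
A non-zero element of $G_n(X)$ is the obstruction to a section of some fibration $X\to E\to S^{n+1}$. So every $X$ as in Theorem \ref{thm:serre} is the fibre of fibrations without section over spheres of arbitrarily high dimension. It follows that the universal fibration with fibre $X$ has no section, even when pulled back to an arbitrarily highly connected cover of its base. By contrast, the theorem of F\'elix and Halperin implies that, over spheres of high enough dimension, every fibration with fibre $X$ has a section rationally.
\end{remark}

Finally, we indicate what has not been proved. Our arguments do not apply to small primes or to rationally contractible complexes. The connectivity hypothesis is needed for the two dimension inequalities in the proof of Theorem \ref{thm:main}. We do not know whether every non-contractible, simply connected, finite complex has a non-zero Gottlieb group. The lower bound in Theorem \ref{thm:growth} uses the absence of torsion only to show that $R$ is generated by spherical classes in all degrees. Without that hypothesis, we obtain the growth $e^{c\sqrt n}$ of Theorem \ref{thm:serre}, and we do not know whether the growth is always exponential.

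\end{document}
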